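\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\Dp}{\Phi^+}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cT}{\mathcal T}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Splittings of roots and quantum tangent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carotenuto, Hohlweg and Papi determined the reduced decompositions of the longest element of a Weyl group whose Lusztig root vectors span a quantum tangent space. We give a short proof of their theorem and of their classification of these decompositions. Both follow by comparison with an elementary condition on the ways of writing a root as a sum of two roots. The proof treats all types at once, needs no formula for the coproduct of a root vector, and works for every $q$ which is not a root of unity.
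\end{abstract}
\maketitle

\section{Introduction}
A quantum group does not come with a preferred de Rham complex, so that a differential calculus has to be chosen. Following Woronowicz \cite{Wo}, one encodes a left-covariant first order calculus by its quantum tangent space, a subspace of the dual Hopf algebra which becomes a right coideal when the unit is added. For irreducible quantum flag manifolds the natural calculi are those of Heckenberger and Kolb \cite{HK}. To reach the full flag manifolds of type $A$, \'O~Buachalla and Somberg \cite{OS} took as tangent space the span of Lusztig's root vectors \cite{Lu}, for two particular reduced decompositions of the longest element $w_0$ of the Weyl group. Carotenuto, Hohlweg and Papi \cite{CHP} then found, in every type, all the decompositions whose root vectors give a tangent space.

Their answer is phrased in terms of the right weak order $\leq_R$. Given a reduced word $\bi=(i_1,\dots,i_N)$ for $w_0$, put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}(\alpha_{i_k})$, and order the positive roots by $\beta_1<\dots<\beta_N$. Write $\Phi(v)$ for the inversion set of $v$. Among the $v\leq_Rw_k$ with $\beta_k\in\Phi(v)$ there is a smallest one, $\overline w_k$. The word $\bi$ is \emph{tangent} if, for all $k$:
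\begin{enumerate}
\item[(TR1)] the restriction of $<$ to $\Phi(\overline w_k)$ is the order induced by some reduced word for $\overline w_k$;
\item[(TR2)] whenever $\alpha\in\Phi(\overline w_k)$ and $\beta_k-\alpha$ is a nonzero sum of simple roots, none of these simple roots lies in $\Phi(\overline w_k)$.
\end{enumerate}

We compare tangency with a simpler condition. Number the simple roots so that $\alpha_1<\dots<\alpha_l$, and let $t(\beta)$ be the least $i$ such that $\alpha_i$ occurs in $\beta$. The \emph{splitting condition} is:
\begin{enumerate}
\item[(SP)] if $\mu<\nu$ are positive roots and $\mu+\nu$ is a root, then $t(\mu)<t(\nu)$.
\end{enumerate}
Finally, call $\bi$ \emph{canonical} if $t(\beta_1)\leq\dots\leq t(\beta_N)$ and every positive root $\beta$ has coefficient one on $\alpha_{t(\beta)}$. These are the words attached in \cite{CHP} to chains of cominuscule quotients (Remark \ref{rem:canonical}). We shall prove the following statement.

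\begin{thm2}
Let $\g$ be a complex semisimple Lie algebra, and let $q$ be a nonzero element of a field of characteristic zero, not a root of unity. For a reduced word $\bi$ for $w_0$, with negative quantum root vectors $F_{\beta_k}\in U_q(\g)$, the following are equivalent:
\begin{enumerate}
\item[(a)] the elements $F_{\beta_k}K_{\beta_k}$, $1\leq k\leq N$, span a quantum tangent space;
\item[(b)] $\bi$ is tangent;
\item[(c)] $\bi$ satisfies {\rm (SP)};
\item[(d)] $\bi$ is commutation equivalent to a canonical word.
\end{enumerate}
\end{thm2}

The equivalence of (a) and (b) is the main theorem of \cite{CHP}, and that of (b) and (d) is the classification in \cite[\S5.5]{CHP}. The former is proved there over $\mathbb Q(q)$, and for numerical $q$ up to finitely many further exceptions. That proof describes the coproduct of the root vectors, passes to $q=1$ through an integral form, and finds a nonzero coefficient by studying the first root at which tangency fails, with a separate argument in type $G_2$.

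We need none of these steps. Condition (a) says that the PBW monomials with at least two factors span a right ideal $J$ of the positive part $U^+$ of $U_q(\g)$. We compare $J$ with a subspace $R$ which is defined by weights alone and is visibly a right ideal. For a canonical word, $J=R$. Conversely, if $J$ is a right ideal then it contains $R$; as $J$ contains no root vector, the defining formula of Lusztig's automorphisms then shows that the word can be made canonical by commutations. Besides standard facts on root systems, we quote only the PBW theorem and the orthogonality of PBW bases.

No result of \cite{CHP} is assumed, but three ideas are taken from it: dualizing the coproduct by the Drinfeld pairing \cite[\S\S8--9]{CHP}, applying (TR2) at a highest root \cite[\S5.5]{CHP}, and counting coefficients of a cominuscule root to prove sufficiency \cite[\S5.6]{CHP}. Ordering roots by their first simple root is familiar from Littelmann's nice decompositions \cite{Li}, from the lexicographic orders of \cite{SST}, and from the theory of Lyndon words \cite{LR,Le}. The definition of $R$ is suggested by the fact that a Lyndon word begins with its smallest letter.

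\subsection{Summary of the paper}
The first part is combinatorial. Section \ref{sec:weyl} fixes notation and constructs $\overline w_k$. Section \ref{sec:tangent} proves that (b) and (c) are equivalent and imply (d). The second part deals with quantum groups. Section \ref{sec:qg} recalls the results we quote, and Section \ref{sec:qts} proves (d)$\Rightarrow$(a)$\Rightarrow$(c).

\vskip10pt
\centerline{\large\bf Part one: splittings of roots}
\vskip5pt

\section{Weyl groups and convex orders}\label{sec:weyl}
Let $\Phi$ be the root system of $\g$, with Weyl group $W$, scalar product $(\cdot|\cdot)$, simple roots $\alpha_1,\dots,\alpha_l$ and Cartan integers $a_{ij}=2(\alpha_i|\alpha_j)/(\alpha_i|\alpha_i)$. Let $Q^+$ be the monoid generated by the simple roots. For $\mu=\sum_ic_i(\mu)\alpha_i\in Q^+$ put $\supp\mu=\{i\mid c_i(\mu)>0\}$. We use freely the following facts from \cite[Ch.~VI, \S1]{Bo}. The support of a root is connected in the Dynkin diagram, and the sum of the simple roots of a connected subdiagram is a root. A non-simple positive root is a sum of two positive roots. Two distinct roots with positive scalar product differ by a root.

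\subsection{Inversion sets}
Put $\Phi(v)=\{\gamma\in\Dp\mid v^{-1}\gamma\in-\Dp\}$. Then $|\Phi(v)|=\ell(v)$ and $\Phi(vw_0)=\Dp\setminus\Phi(v)$. The right weak order is a lattice, and $u\leq_Rv$ if and only if $\Phi(u)\subseteq\Phi(v)$ \cite[Ch.~3]{BB}. By linearity of $v^{-1}$,
\begin{equation}\label{eq:simple}
\gamma\in\Phi(v)\ \Longrightarrow\ \alpha_i\in\Phi(v)\ \text{ for some } i\in\supp\gamma .
\end{equation}
A set $X\subseteq\Dp$ is an inversion set if and only if, whenever $\mu,\nu,\mu+\nu\in\Dp$,
\begin{equation}\label{eq:biclosed}
\mu,\nu\in X\ \Rightarrow\ \mu+\nu\in X,\qquad\qquad
\mu+\nu\in X\ \Rightarrow\ \mu\in X\text{ or }\nu\in X ;
\end{equation}
see \cite[Prop.~5.10]{Ko} or \cite{Pa}.

\subsection{Convex orders and splittings}
Fix a reduced word $\bi$ for $w_0$ and keep the notation of the introduction, so that $\Phi(w_k)=\{\beta_1,\dots,\beta_k\}$. A \emph{splitting} of $\beta\in\Dp$ is a pair $(\mu,\nu)$ of positive roots with $\mu<\nu$ and $\mu+\nu=\beta$. Applying \eqref{eq:biclosed} to the sets $\Phi(w_k)$ shows that the order is convex: $\mu<\beta<\nu$ for every splitting.

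\emph{Whenever a word is under consideration, the simple roots are numbered so that $\alpha_1<\dots<\alpha_l$ in its order.} For $0\neq\mu\in Q^+$ we put $t(\mu)=\min\supp\mu$. Thus $t(\mu+\nu)=\min\{t(\mu),t(\nu)\}$, and \eqref{eq:simple} with $v=w_k$ and $\gamma=\beta_k$ gives
\begin{equation}\label{eq:first}
\gamma\geq\alpha_{t(\gamma)}\qquad\text{for all }\gamma\in\Dp .
\end{equation}

\subsection{Projections}
The existence of $\overline w_k$ is known: see \cite[Theorem 8.1]{RS}, or \cite[\S4]{CHP} for a proof using shards. It also follows directly from the lattice property.

\begin{prop}
The set $\{v\leq_Rw_k\mid\beta_k\in\Phi(v)\}$ has the minimum $\overline w_k=w_k\,(w_k^{-1}\wedge s_{i_k}w_0)$.
\end{prop}
\begin{proof}
Write $w=w_k$ and $i=i_k$. For $u=w^{-1}v$, the relations $v\leq_Rw$ and $u\leq_Rw^{-1}$ both mean $\ell(u)+\ell(v)=\ell(w)$. When they hold, $\Phi(u)=-w^{-1}(\Phi(w)\setminus\Phi(v))$, since the right side is contained in the left and has the same cardinality. So $v\mapsto u$ is an anti-isomorphism from $[e,w]_R$ onto $[e,w^{-1}]_R$. As $-w^{-1}\beta_k=\alpha_i$, we have $\beta_k\in\Phi(v)$ if and only if $\alpha_i\notin\Phi(u)$, that is, $u\leq_Rs_iw_0$. Our set therefore corresponds to the interval $[e,w^{-1}\wedge s_iw_0]_R$.
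\end{proof}

We write $P_k=\Phi(\overline w_k)$. It is the smallest inversion set $X$ with $\beta_k\in X\subseteq\Phi(w_k)$. Reduced words are saturated chains in the weak order, so (TR1) says that all initial segments of $(P_k,<)$ are inversion sets.

\section{Tangent convex orders}\label{sec:tangent}
\subsection{Tangency and the splitting condition}
\begin{lem}\label{lem:one}
If {\rm (SP)} holds, then $c_{t(\beta)}(\beta)=1$ for all $\beta\in\Dp$. Every canonical word satisfies {\rm (SP)}.
\end{lem}
\begin{proof}
Under (SP), a splitting $(\mu,\nu)$ of $\beta$ has $t(\beta)=t(\mu)<t(\nu)$, whence $c_{t(\beta)}(\beta)=c_{t(\mu)}(\mu)$. The first claim follows by induction on the height. For a canonical word, a splitting $(\mu,\nu)$ of $\beta$ has $t(\mu)\leq t(\nu)$, and equality would give $c_{t(\beta)}(\beta)=2$.
\end{proof}

\begin{prop}\label{prop:tangent}
A reduced word for $w_0$ is tangent if and only if it satisfies {\rm (SP)}.
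\end{prop}
\begin{proof}
Assume (SP). Fix $k$, and put $n=t(\beta_k)$ and $A=\{\gamma\in\Dp\mid t(\gamma)=n\}$. No two elements of $A$ add up to a root, and a splitting $(\mu,\nu)$ of an element of $A$ has $\mu\in A$ and $\nu\notin A$. By \eqref{eq:biclosed}, a subset $X\subseteq A$ is thus an inversion set exactly when it contains the first member of each splitting of each of its elements. This property holds for $A$, and by convexity it passes to initial segments.

Hence $A\cap\Phi(w_k)$ is an inversion set, and $P_k\subseteq A$ by minimality. Then $P_k$ has the property, so its initial segments are inversion sets, which is (TR1). For $\alpha\in P_k$, Lemma \ref{lem:one} gives $c_n(\beta_k-\alpha)=0$. Since $\alpha_n$ is the only simple root in $A$, (TR2) follows.

Conversely, assume that the word is tangent, and let $(\mu,\nu)$ be a splitting. The positive roots supported in $I=\supp(\mu+\nu)$ form the positive system $\Dp_I$ of an irreducible root system of rank at least two. Let $\theta=\beta_k$ be its highest root, and put $v=\overline w_k$. By \eqref{eq:simple}, $\alpha_n\in P_k$ for some $n\in I$. As $\supp\theta=I$, condition (TR2) for $\alpha=\alpha_n$ says that $c_n(\theta)=1$ and that $v^{-1}\alpha_j\in\Dp$ for all $j\in I\setminus\{n\}$. It follows that
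\[
P_k\cap\Dp_I=\{\gamma\in\Dp_I\mid c_n(\gamma)=1\}.
\]
Indeed, if $c_n(\gamma)=0$ then $v^{-1}\gamma\in Q^+$. Otherwise $c_n(\gamma)=1$, so $\theta-\gamma$ is a sum of roots $\alpha_j$ with $j\in I\setminus\{n\}$, and $v^{-1}\gamma=v^{-1}\theta-v^{-1}(\theta-\gamma)\in-Q^+$.

Let $(\mu',\nu')$ be a splitting of a root $\gamma\in\Dp_I$ with $n\in\supp\gamma$. Then $\gamma\in P_k$, and by (TR1) the initial segment of $P_k$ ending at $\gamma$ is an inversion set. It does not contain $\nu'>\gamma$, so it contains $\mu'$. Therefore
\begin{equation}\label{eq:early}
c_n(\mu')=1,\qquad c_n(\nu')=0 .
\end{equation}
Now let $r=\min I$. If $r\neq n$, let $\nu'$ be the sum of the simple roots other than $\alpha_r$ on the path from $r$ to $n$ in the Dynkin diagram. Then $\nu'\geq\alpha_{t(\nu')}>\alpha_r$ by \eqref{eq:first}, so $(\alpha_r,\nu')$ is a splitting which contradicts \eqref{eq:early}. Hence $n=\min I$, and \eqref{eq:early} for $(\mu,\nu)$ gives $t(\mu)=n<t(\nu)$.
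\end{proof}

\subsection{Classification up to commutation}
\begin{defn}
A \emph{drop} of $\bi$ is an index $k<N$ with $t(\beta_k)>t(\beta_{k+1})$. It is \emph{locked} if $s_{i_k}$ and $s_{i_{k+1}}$ do not commute.
\end{defn}

\begin{lem}\label{lem:sort}
Every reduced word $\bi$ for $w_0$ is commutation equivalent to a word $\bj$ which has the same function $t$ and the same splittings, and all of whose drops are locked.
\end{lem}
\begin{proof}
At a drop $k$ which is not locked, exchange the letters $i_k$ and $i_{k+1}$. This exchanges $\beta_k$ and $\beta_{k+1}$ and moves no other root. These two roots are not both simple, as $k$ is a drop, so $t$ is unchanged. Being adjacent, they do not form a splitting, so the splittings are unchanged. The sequence $t(\beta_1),\dots,t(\beta_N)$ loses one inversion, so the process terminates.
\end{proof}

\begin{prop}\label{prop:canonical}
A word satisfying {\rm (SP)} is commutation equivalent to a canonical word.
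\end{prop}
\begin{proof}
By Lemma \ref{lem:sort} we may assume that all drops are locked, and by Lemma \ref{lem:one} it suffices to show that there are none. At a locked drop $k$ we have $(\beta_k|\beta_{k+1})=-(\alpha_{i_k}|\alpha_{i_{k+1}})>0$, so $\gamma=\beta_{k+1}-\beta_k$ is a root. Since $t(\beta_k)>t(\beta_{k+1})$, it is positive and $t(\gamma)=t(\beta_{k+1})$. By convexity $\beta_k<\beta_{k+1}<\gamma$, and the splitting $(\beta_k,\gamma)$ violates (SP).
\end{proof}

\noindent{\bf Example.} Let $a,b,c$ be the simple roots of $A_3$, with $b$ in the middle. The word $s_bs_as_cs_bs_as_c$ induces $b<a+b<b+c<a+b+c<c<a$. The values of $t$ are $1,1,1,1,2,3$, and the word is canonical. The word $s_as_cs_bs_as_cs_b$ induces $a<c<a+b+c<b+c<a+b<b$, with values $1,2,1,2,1,3$. It has a locked drop at $k=2$, and the splitting $(c,a+b)$ violates (SP).

\begin{rem}\label{rem:canonical}
Let $W_j=\langle s_{j+1},\dots,s_l\rangle$, with longest element $u_j$. Then $\{\beta\in\Dp\mid t(\beta)\leq j\}=\Phi(u_jw_0)$. So a word has no drops exactly when each $u_jw_0$ is the product of one of its prefixes. Equivalently, it is a concatenation of reduced words for the longest minimal coset representatives along the chain of subgroups $w_0W_jw_0$. The condition $c_{t(\beta)}(\beta)=1$ says that each $\alpha_j$ has coefficient one in the highest root of its irreducible component in $W_{j-1}$, that is, it is cominuscule there. Since $-w_0$ is a diagram automorphism, our canonical words are those of \cite[\S5.4]{CHP}. There are none in types $E_8$, $F_4$ and $G_2$, where no simple root is cominuscule.
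\end{rem}

\vskip10pt
\centerline{\large\bf Part two: quantum tangent spaces}
\vskip5pt

\section{Preliminaries on quantum groups and root vectors}\label{sec:qg}
Let $\Bbbk$ be a field of characteristic zero and let $q\in\Bbbk^\times$ not be a root of unity; one may take $\Bbbk=\mathbb Q(q)$. Let $U=U_q(\g)$ be the $\Bbbk$-algebra of \cite[4.3]{Ja}, with generators $E_i,F_i,K_i^{\pm1}$. As in \cite{CHP} we use the coproduct
\[
\Delta(K_i)=K_i\otimes K_i,\quad \Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\quad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i ,
\]
which is opposite to that of \cite{Ja}. A subspace $\cT\subseteq U$ is a \emph{quantum tangent space} if $\Delta(\cT)\subseteq(\Bbbk+\cT)\otimes U$. The subalgebras $U^+$ and $U^-$ generated by the $E_i$ and by the $F_i$ have weight spaces $U^\pm_{\pm\mu}$, $\mu\in Q^+$. We put $K_\mu=\prod_iK_i^{c_i(\mu)}$.

\subsection{Quantum root vectors}
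Let $T_i$ be Lusztig's algebra automorphisms of $U$, normalized as in \cite[8.14]{Ja} and \cite{CHP}. They satisfy the braid relations, so $T_w$ is defined for $w\in W$; it sends elements of weight $\mu$ to elements of weight $w\mu$. For $i\neq j$ and $m=-a_{ij}$,
\begin{equation}\label{eq:T}
T_i(E_j)=\sum_{r=0}^m\frac{(-1)^rq_i^{-r}}{[m-r]_{q_i}!\,[r]_{q_i}!}\,E_i^{m-r}E_jE_i^{r},\qquad q_i=q^{(\alpha_i|\alpha_i)/2}.
\end{equation}
The root vectors of $\bi$ are $E_{\beta_k}=T_{w_{k-1}}(E_{i_k})$ and $F_{\beta_k}=T_{w_{k-1}}(F_{i_k})$. We put
\[
\cT_\bi=\operatorname{span}\{F_\beta K_\beta\mid\beta\in\Dp\}.
\]
If $a_{ij}=0$ then $T_iT_j=T_jT_i$ and $T_i(F_j)=F_j$. Hence $\cT_\bi$ depends only on the commutation class of $\bi$.

Our PBW monomials are written in \emph{decreasing} order:
\[
E^\ba=E_{\beta_N}^{a_N}\cdots E_{\beta_1}^{a_1},\qquad F^\ba=F_{\beta_N}^{a_N}\cdots F_{\beta_1}^{a_1},\qquad |\ba|=\textstyle\sum_ka_k\beta_k .
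\]
The same formulas attach monomials to a reduced word of any element of $W$.

\begin{thm}[{\cite[8.20--8.24]{Ja}}]\label{thm:PBW}
The $E^\ba$ form a basis of $U^+$ and the $F^\ba$ a basis of $U^-$. For $v\in W$, the span $U^+[v]$ of the $E$-monomials attached to a reduced word for $v$ does not depend on that word.
\end{thm}

\subsection{The Drinfeld pairing}
By the formula for $\Delta(F_i)$, every $y\in U^-_{-\mu}$ has a coproduct of the form
\begin{equation}\label{eq:shape}
\Delta(y)=\sum_\bb y_\bb K_{|\bb|}^{-1}\otimes F^\bb,\qquad y_\bb\in U^-_{-(\mu-|\bb|)} .
\end{equation}
We state the properties of the pairing for our coproduct.

\begin{thm}[{\cite[6.12, 6.13, 8.29]{Ja}; see also \cite[38.2.3]{Lu}}]\label{thm:pairing}
There is a bilinear form $\pair{\cdot}{\cdot}\colon U^-\times U^+\to\Bbbk$ such that $\pair{F^\ba}{E^\bb}\neq0$ if and only if $\ba=\bb$, and such that, with $y$ as in \eqref{eq:shape},
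\[
\pair{y}{xx'}=\sum_\bb\pair{y_\bb}{x}\pair{F^\bb}{x'}\qquad\text{for all }x,x'\in U^+ .
\]
\end{thm}

\section{Reduced decompositions and quantum tangent spaces}\label{sec:qts}
\subsection{Two subspaces of \texorpdfstring{$U^+$}{U+}}
Let $J\subseteq U^+$ be the span of the monomials $E^\ba$ with $\sum_ka_k\geq2$.

\begin{prop}\label{prop:dual}
$\cT_\bi$ is a quantum tangent space if and only if $J$ is a right ideal of $U^+$.
\end{prop}
\begin{proof}
Let $V$ be the span of $1$ and the $F_\beta$. By Theorem \ref{thm:pairing}, $V=J^\perp$ and $J=V^\perp$. For $y=F_\beta$, formula \eqref{eq:shape} gives
\[
\Delta(F_\beta K_\beta)=\sum_\bb y_\bb K_{\beta-|\bb|}\otimes F^\bb K_\beta .
\]
The right tensor factors are linearly independent, and the part of $\Bbbk+\cT_\bi$ of weight $-\mu$ is $(V\cap U^-_{-\mu})K_\mu$. So this element lies in $(\Bbbk+\cT_\bi)\otimes U$ exactly when all $y_\bb$ lie in $V$. Since $\pair{F_\beta}{xE^\bb}$ is a nonzero multiple of $\pair{y_\bb}{x}$, that happens exactly when $\pair{F_\beta}{JU^+}=0$. Also $\pair{1}{JU^+}=0$, because elements of $JU^+$ have no constant term. The condition for all $\beta$ is therefore $JU^+\subseteq V^\perp=J$.
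\end{proof}

We shall compare $J$ with
\[
R=\sum_{\substack{\mu,\nu\in Q^+\setminus\{0\}\\ t(\mu)\geq t(\nu)}}U^+_\mu\,U^+_\nu .
\]
Adding an element of $Q^+$ to $\nu$ cannot increase $t(\nu)$, so $R$ is always a right ideal. Three observations on $J$ are immediate from the PBW basis.
\begin{enumerate}
\item[(J1)] No $E_\beta$ lies in $J$, and $U^+_\mu\subseteq J$ if $\mu\neq0$ is not a root.
\item[(J2)] Each root $\delta$ occurring in a PBW monomial of weight $\mu\neq0$ has $t(\delta)\geq t(\mu)$.
\item[(J3)] If $z$ has nonzero weight and its PBW expansion involves only roots $\delta\geq\gamma$, then $zE_\gamma^m\in J$ for all $m\geq1$.
\end{enumerate}

\subsection{Sufficiency}
\begin{prop}\label{prop:suff}
If $\bi$ is canonical, then $J=R$.
\end{prop}
\begin{proof}
A PBW monomial in $J$ has the form $E_\gamma x$, where $x$ is a nonempty product of vectors $E_\delta$ with $\delta\leq\gamma$. As there are no drops, $t(\delta)\leq t(\gamma)$, and so $E_\gamma x\in R$.

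Conversely, let $x\in U^+_\mu$ and let $x'$ be a PBW monomial of weight $\nu$, with $\mu,\nu\neq0$ and $t(\mu)\geq t(\nu)=n$. If $c_n(\mu+\nu)\geq2$, then $\mu+\nu$ is not a root, and $xx'\in J$ by (J1). So let $c_n(\mu+\nu)=1$, and write $x'=x''E_\gamma$, where $\gamma$ is the earliest root of the monomial. Then $t(\gamma)=n$, so the weight of $xx''$ is nonzero and involves only $\alpha_{n+1},\dots,\alpha_l$. By (J2), the roots $\delta$ in the PBW expansion of $xx''$ have $t(\delta)>t(\gamma)$, hence $\delta>\gamma$. Now (J3) gives $xx'\in J$.
\end{proof}

\subsection{Necessity}
\begin{prop}\label{prop:nec}
If $J$ is a right ideal, then:
\begin{enumerate}
\item $R\subseteq J$;
\item $c_{t(\beta)}(\beta)=1$ for all $\beta\in\Dp$;
\item $\bi$ has no locked drop.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $t(\mu)\geq t(\nu)=n$. Every product of generators of weight $\nu$ has a factor $E_n$. Hence $U^+_\mu U^+_\nu$ is spanned by elements $zE_nz'$, where the weight of $z$ is nonzero and involves only $\alpha_n,\dots,\alpha_l$. By (J2) and \eqref{eq:first}, the roots in the PBW expansion of $z$ are all $\geq\alpha_n$. Since $E_n$ is a multiple of $E_{\alpha_n}$, (J3) gives $zE_n\in J$, and so $zE_nz'\in J$.

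(2) Let $n=t(\beta)$ and suppose $c_n(\beta)\geq2$. A product of generators of weight $\beta$ begins with some $E_j$, $j\geq n$, and has a later factor $E_n$, so it lies in $R$. Thus $E_\beta\in R\subseteq J$, against (J1).

(3) Suppose that $k$ is a locked drop. Put $i=i_k$, $j=i_{k+1}$, $m=-a_{ij}\geq1$ and $w=w_{k-1}$. The element $z=T_w(E_j)$ has weight
\[
\gamma=w\alpha_j=\beta_{k+1}-m\beta_k .
\]
Since $t(\beta_k)>t(\beta_{k+1})$, the root $\gamma$ is positive and $t(\gamma)<t(\beta_k)$. The element $v=w^{-1}w_0=s_{i_k}\cdots s_{i_N}$ satisfies $v^{-1}\alpha_j=w_0\gamma\in-\Dp$. So $v$ also has a reduced word beginning with $j$, and $E_j\in U^+[v]$. By Theorem \ref{thm:PBW}, $E_j$ is a combination of the monomials attached to $(i_k,\dots,i_N)$. Applying $T_w$, we see that $z$ is a combination of PBW monomials in $E_{\beta_k},\dots,E_{\beta_N}$.

Applying $T_w$ to \eqref{eq:T} now expresses $E_{\beta_{k+1}}$ as a linear combination of the products
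\[
E_{\beta_k}^{\,m-r}\,z\,E_{\beta_k}^{\,r},\qquad 0\leq r\leq m .
\]
For $r=m$ this product lies in $J$ by (J3). For $r<m$ it begins with $E_{\beta_k}$, and it lies in $R\subseteq J$ because $t(\beta_k)>t(\gamma)$. Hence $E_{\beta_{k+1}}\in J$, against (J1).
\end{proof}

\subsection{Proof of the theorem}
Proposition \ref{prop:tangent} gives (b)$\Leftrightarrow$(c), and Proposition \ref{prop:canonical} gives (c)$\Rightarrow$(d).

Assume (d). As $\cT_\bi$ depends only on the commutation class, we may take $\bi$ canonical. Then $J=R$ is a right ideal by Proposition \ref{prop:suff}, and Proposition \ref{prop:dual} gives (a).

Assume (a), and let $\bj$ be as in Lemma \ref{lem:sort}. Since $\cT_\bj=\cT_\bi$, Propositions \ref{prop:dual} and \ref{prop:nec} apply to $\bj$. All drops of $\bj$ are locked, so by Proposition \ref{prop:nec}(3) it has none, and by Proposition \ref{prop:nec}(2) it is canonical. By Lemma \ref{lem:one}, $\bj$ satisfies (SP). So does $\bi$, which has the same function $t$ and the same splittings. This is (c). \qed

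\vskip5pt
\noindent{\bf AI-generated content disclosure.} This paper was written by Claude, an AI system.

\end{document}
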